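\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sub}[2]{\bigskip\noindent #1 {\it #2}\par\medskip}

\begin{document}

\title{\bf Exact stationary states and storage capacity of feed-forward chains of diluted recurrent neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The feed-forward chain of symmetrically diluted Hebbian layers, studied by Metz and Theumann in the replica-symmetric approximation, is solved without that approximation. With each layer in Boltzmann equilibrium with its input, the retrieval overlap and the crosstalk are proved to obey a recursion of Parisi type for every load, connectivity $c$ and positive temperature. For small $c$, and down to zero temperature, the capacity of a long chain exceeds the replica-symmetric value by a factor that tends to $\pi/2$. Its leading relative correction, of order $c^{1/3}$, is obtained exactly. At every $c>0$, stationary retrieval states can only disappear discontinuously, and weak recurrent interactions raise the capacity above that of the purely layered network.

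\medskip
PACS: 87.10.+e, 64.60.Cn, 75.10.Nr
\end{abstract}

\section{Introduction}

Hebbian networks of $N$ neurons that store $p=\alpha N$ patterns have been analysed mainly in two architectures. In the recurrent network \cite{Ho} the synapses are symmetric, equilibrium statistical mechanics applies, and the replica-symmetric (RS) theory gives a capacity $\alpha_c\approx0.138$ \cite{AGS}. In the layered network information flows in one direction, the dynamics is solvable, and $\alpha_c\approx0.269$ \cite{DKM}.

Coolen and Viana \cite{CV} combined the two in a chain of layers, with recurrent interactions of strength $J_0$ and feed-forward interactions of strength $J=1-J_0$. Metz and Theumann \cite{MT} kept only a fraction $c$ of the recurrent synapses and calculated the capacity of an infinitely long chain. Both works assign a Boltzmann distribution to each layer, assume replica symmetry, and let the temperature $T$ go to zero. Both also find that the RS solution is unstable in that limit for any $J_0>0$.

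One may therefore ask what the exact solution is, and how much it changes the capacity. In a single fully connected layer the effect of replica-symmetry breaking (RSB) is very small \cite{SK}. A single extremely diluted layer is equivalent to a Sherrington--Kirkpatrick (SK) model with a ferromagnetic bias. There RSB raises the capacity per connection from $2/\pi$ to $1$ \cite{WS}, because the ferromagnetic phase boundary is vertical \cite{To}. A chain poses a further problem. Each layer transmits its noise together with its signal, and near saturation the two can be amplified by almost the same factor.

The free energy of a single fully connected layer has recently been determined rigorously, for Gaussian patterns by Camilli, Contucci and Mingione \cite{CCM} and for binary patterns by Ali {\it et al.} \cite{Ali}. There is also a formula for orthogonally invariant couplings \cite{OA}. These results do not describe the transmission along a chain or its capacity. We borrow from \cite{CCM,Ali} the reduction to Ising spins coupled to a sphere, and from \cite{Ali} the treatment of binary patterns.

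The first purpose of this paper is to prove the exact recursion relations of the diluted chain, Eqs.~\eqref{rec1} and \eqref{rec2}. Neither replica symmetry nor the condensation of a single pattern is assumed. The second purpose is to extract the capacity. We prove that, for any $T<1$ and in the limit $T\to0$,
\begin{equation}
\alpha_c=\frac{c}{J_0^2}\Big[1-A\,c^{1/3}+o(c^{1/3})\Big]\qquad(c\to0),
\label{main}
\end{equation}
where $A>0$ is given by Eq.~\eqref{A}. The equations of \cite{MT} give instead $\alpha_c\simeq2c/\pi J_0^2$. We also obtain three results that hold at every connectivity: an upper bound on $\alpha_c$, a lower bound on the stationary overlap, and a strict gain over the layered network at small $J_0$.

The paper is organized as follows. The model is defined in Sec.~2. The free energy and the recursion relations are derived in Sec.~3, and the saturation transition is studied in Sec.~4. Section 5 contains the conclusions.

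\section{The model}

There are $L$ layers of $N$ neurons $\sigma_i^l=\pm1$. Layer $l$ stores $p=\lfloor\alpha N\rfloor$ patterns, with independent unbiased components $\xi_i^{\mu,l}=\pm1$, in the interactions
\begin{equation}
J_{ij}^l=\frac{c_{ij}^lJ_0}{cN}\sum_\mu\xi_i^{\mu,l}\xi_j^{\mu,l},\qquad
K_{ij}^l=\frac JN\sum_\mu\xi_i^{\mu,l}\xi_j^{\mu,l-1}.
\end{equation}
The variables $c^l_{ij}$, $i<j$, are independent. They equal $1$ with probability $c\in(0,1]$ and $0$ otherwise. As in \cite{MT}, $J_0=(1+\omega)/2$ and $J=(1-\omega)/2$, and we take $-1<\omega<1$.

Given $\bs^{l-1}$, the state of layer $l$ has the Boltzmann distribution at temperature $T=1/\beta$ for
\begin{equation}
H(\bs^l)=-\sum_{i<j}J_{ij}^l\sigma_i^l\sigma_j^l-\sum_{ij}K_{ij}^l\sigma_i^l\sigma_j^{l-1}.
\label{H}
\end{equation}
This is the description adopted in \cite{CV,MT}. It is the distribution reached by Glauber dynamics when the layers are equilibrated one after another. The limit $N\to\infty$ is always taken first, at $T>0$.

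Let $m_\mu=N^{-1}\sum_i\xi_i^{\mu}\sigma_i$ be the overlaps in a given layer. We call its state {\it pure}, with overlap $m>0$ and crosstalk $\rho>0$, if
\begin{equation}
m_1\to m,\qquad\sum_{\mu>1}m_\mu^2\to\rho,\qquad\max_{\mu>1}|m_\mu|\to0 .
\end{equation}
The first layer is clamped to a copy of pattern $1$ with independent errors. Its state is pure, with $m^{(1)}\in(0,1]$ and $\rho^{(1)}=\alpha$. The dilution will enter through the variance of Sompolinsky's equivalent synaptic noise \cite{So},
\begin{equation}
\Delta^2=\alpha J_0^2(1-c)/c .
\end{equation}

\section{Free energy and stationary states}

We first solve an auxiliary model, in which the non-condensed overlaps are represented by a vector on a sphere. We then reduce a layer of the chain to that model. Throughout, $Z$ is a standard Gaussian variable.

\sub{3.1}{The variational functional}

Fix a field $h$ on the spins, a squared radius $R>0$ and a field $g>0$ on the sphere, and put $t_0=g^2/\alpha$. The order parameter is a probability measure $\zeta$ on $[0,1]$, with quantile function $q(u)$, $0<u<1$. For $-t_0\le t\le1$ define
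\begin{gather}
\gamma(t)=\beta\zeta((-\infty,t]),\qquad\chi(t)=\int_t^1\gamma(t')\,dt',\qquad a(t)=\lambda-\chi(t),\\
r(t)=\alpha\int_{-t_0}^t\frac{dt'}{a(t')^2},\qquad v(t)=r(t)+\Delta^2t,\qquad s=\sqrt{v(0)}=\frac g{a(0)} .
\end{gather}
Here $\lambda>\chi(0)$ is the unique solution of
\begin{equation}
r(1)+\alpha/\beta\lambda=R .
\label{lam}
\end{equation}
Let $\Phi$ solve Parisi's equation on $0\le t\le1$,
\begin{equation}
\Phi_t+\tfrac12v'(t)\big[\Phi_{xx}+\gamma(t)\Phi_x^2\big]=0,\qquad\Phi(1,x)=T\log2\cosh\beta x,
\label{pde}
\end{equation}
and put $F(x)=\E\Phi(0,x+sZ)$. The functional is
\begin{align}
\cP(\zeta)&=F(h)-\frac\beta2v(1)+\frac\beta2\int tv(t)\,d\zeta+\frac{\beta\Delta^2}4\int(1-t^2)\,d\zeta+S,\\
S&=\frac{\lambda R}2-\frac\alpha{2\beta}\Big(1+\log\frac{\beta\lambda R}\alpha\Big)+\frac\alpha2\int_{-t_0}^1\frac{dt}{a(t)} .
\end{align}
Equation \eqref{lam} says that $\partial S/\partial\lambda=0$. Since $a\ge g/\sqrt R$, the functional is weakly continuous in $\zeta$ and attains its minimum.

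We recall some properties of $\Phi$ \cite{AC1,AC2}. It is even and convex in $x$, with $|\Phi_x|\le1$. It is convex in $\gamma$ at fixed $v$, and
\begin{equation}
\Phi(t,x)=\max_{|y|\le1}\E\Big[\Phi\Big(1,x+\int_t^1\gamma v'y\,dt'+\int_t^1\sqrt{v'}\,dw\Big)-\frac12\int_t^1\gamma v'y^2dt'\Big],
\label{control}
\end{equation}
where the control $y$ is adapted to the Brownian motion $w$. The odd function $\Phi_{xxx}$ solves a linear parabolic equation and is negative for $x>0$ at $t=1$. The strong maximum principle and Hopf's boundary lemma give
\begin{equation}
\Phi_{xxx}(t,x)<0\quad(x>0),\qquad\Phi_{xxxx}(t,0)<0 .
\label{conc}
\end{equation}
In particular $F'$ is strictly concave on $x>0$. For $t<1$ these properties persist at $T=0$, where $\Phi(1,x)=|x|$ and $\gamma$ is nondecreasing and integrable.

We also need a monotonicity property of $r_q(u)=r(q(u))$. It expresses the concavity of the spherical one-body free energy, found in \cite{CM}, and can be checked directly. We have $a(t)=\lambda-\beta+\beta\int\max(t,q(u))\,du$. A variation $\delta q=\eta$ thus gives $\delta a(t)=\delta\lambda+\beta\int_{q>t}\eta\,du$, and
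\begin{equation}
\frac\beta\alpha\int\eta\,\delta r_q\,du=\beta\int\frac{\eta^2du}{a(q)^2}-\Big[2\int_{-t_0}^1\frac{(\delta a)^2}{a^3}\,dt+\frac{(\delta\lambda)^2}{\beta\lambda^2}\Big].
\label{hess}
\end{equation}
We used the variation of Eq.~\eqref{lam}, which says that $\delta\lambda$ minimizes the bracket.

For the trial value $\delta\lambda=-\beta\int\eta$, the Cauchy--Schwarz inequality gives $(\delta a)^2\le\beta a'(t)\int_{q\le t}\eta^2$ and $(\delta\lambda)^2\le\beta^2\int\eta^2$. After integration over $t$, the bracket is at most $\beta\int\eta^2/a(q)^2$. Equality requires a constant $\eta$. For a nonzero constant, $\delta a$ and $\delta\lambda$ have the same sign, so the trial value is not the minimizer. Hence \eqref{hess} is strictly positive for $\eta\ne0$. Integrating along a segment, we find for any two quantile functions
\begin{equation}
\int_0^1(\bar q-q)(r_{\bar q}-r_q)\,du\ge0 .
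\label{mono}
\end{equation}

\sub{3.2}{Ising spins coupled to a sphere}

Let $\nu$ be the uniform probability measure on the sphere $|\bz|^2=R$ in $\mathbb R^p$, and let $\be$ be a unit vector. Let $G$ be an $N\times p$ standard Gaussian matrix and $H_{SK}$ an independent SK Hamiltonian with couplings of variance $1/N$. Define
\begin{equation}
B_N=\frac1{\beta N}\E\log\sum_{\bs}\int d\nu\,\exp\beta\Big[\bs\cdot G\bz+\Delta H_{SK}(\bs)+h\sum_i\sigma_i+Ng\,\be\cdot\bz\Big].
\label{BN}
\end{equation}
We prove that
\begin{equation}
\lim_{N\to\infty}B_N=B(h,R,g):=\min_\zeta\cP(\zeta).
\label{B}
\end{equation}
By rotation invariance, $Ng\be$ may be replaced by a Gaussian vector with independent components of variance $Nt_0$. For replicas $j,k$ write $Q_{jk}=\bs^j\cdot\bs^k/N$ and $P_{jk}=\bz^j\cdot\bz^k$.

We use Panchenko's ultrametricity and synchronization theorems \cite{Pa,Pa2} in the following form (see \cite{Mo} for the inclusion of a cascade). One may add a Gaussian perturbation whose covariance is $o(N)$ times a smooth function of the overlaps. It leaves the limiting free energy unchanged, and it enforces the Ghirlanda--Guerra identities on average over its parameters. In any limit in which these identities hold, all the overlaps of replicas $j\ne k$ are nonnegative nondecreasing functions of one array $U_{jk}$, that of the Ruelle cascade with $U_{12}$ uniform on $[0,1]$. Given $U_{12}=u$, the law of $(U_{13},U_{23})$ is
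\begin{equation}
\frac12\Big[\int_0^u\delta_{(w,w)}dw+u\,\delta_{(u,u)}+\int_u^1(\delta_{(u,w)}+\delta_{(w,u)})\,dw\Big].
\label{three}
\end{equation}
The perturbation is understood in the rest of this subsection.

\medskip
{\it Relation between the overlaps.} Suppose that the unperturbed exponent depends on $\bz$ only through $\beta\bz\cdot\mathbf Y$, where the components of $\mathbf Y$ are independent Gaussian fields with covariance $NC_{jk}$. Suppose that in the limit $P_{jk}=P(U_{jk})$ and $C_{jk}=C(U_{jk})$, where $C=t_0+\bar q$ and $0\le\bar q\le1$. We show that
\begin{equation}
P=r_{\bar q}.
\label{Pr}
\end{equation}

Let $\varphi$ be a smooth function of $(C_{12},P_{12})$. Integrate by parts in $\bz^1$ along the tangent field $\varphi\,(\bz^2-\bz^1P_{12}/R)$, whose divergence is $-p\varphi P_{12}/R+O(1)$. Then integrate by parts in the Gaussian disorder, where the perturbation contributes $o(N)$. This gives
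\[
\alpha\E\langle\varphi P_{12}\rangle=\beta^2\E\big\langle\varphi\,[C_{12}(R^2-P_{12}^2)-2C_{13}(RP_{23}-P_{12}P_{13})]\big\rangle+o(1).
\]
Insert \eqref{three} and define
\begin{gather}
\lambda=\frac\alpha{\beta R}+\beta(1+t_0)-\frac\beta R\int_0^1CP,\label{lam2}\\
\hat a(u)=\lambda-\beta\Big(1+t_0-uC-\int_u^1C\Big),\qquad\hat P(u)=\beta\Big(R-uP-\int_u^1P\Big).\nonumber
\end{gather}
Note that $\hat a(u)=a(\bar q(u))$ for this $\lambda$. The identity becomes
\begin{equation}
\hat aP=\beta\Big[C\Big(R-\int_u^1P\Big)-\int_0^uCP\Big].
\label{SD}
\end{equation}
It holds pointwise, because both sides are constant on any interval where $C$ and $P$ are constant.

Take right-continuous versions and denote left limits by a subscript $-$. We have $d\hat a=\beta u\,dC$ and $d\hat P=-\beta u\,dP$. The differential of Eq.~\eqref{SD} is $\hat a_-dP=\hat P\,dC$, and hence $d(\hat a\hat P)=0$. The limit $u\to1$ of Eq.~\eqref{SD} fixes the constant, $\hat a\hat P=\alpha$. Thus $\hat a>0$ and $dP=\alpha\,dC/\hat a\hat a_-$, while the limit $u\to0$ gives $P=\alpha C/\hat a^2$ there. Since $a(t)$ is affine across each jump of $\bar q$, these relations integrate to $P(u)=r(\bar q(u))$. Finally, $\hat a\hat P=\alpha$ at $u=1$ is Eq.~\eqref{lam}. This proves \eqref{Pr}.

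\medskip
{\it Upper bound.} We use Guerra's interpolation \cite{Gu}. Take a measure $\zeta$ with finitely many atoms, the largest at $q_+$, and a cascade whose overlap $q_{12}$ has law $\zeta$. Multiply the first two terms in \eqref{BN} by $\sqrt\tau$. Add $\sqrt{1-\tau}$ times independent cascade fields, with covariance $v(q_{12})$ on each spin and $Nq_{12}$ on each component of $\bz$. At $\tau=0$ the spins and the sphere decouple. By the standard one-body calculations \cite{Pa,Ta} they contribute $F(h)-\beta[v(1)-v(q_+)]/2$ and $S-\beta R(1-q_+)/2$. Gaussian integration by parts gives
\[
B_N=\cP(\zeta)-\frac\beta2\int_0^1d\tau\,\E\Big\langle(Q_{12}-q_{12})\big(P_{12}-r(q_{12})\big)+\frac{\Delta^2}2(Q_{12}-q_{12})^2\Big\rangle+o(1).
\]
The invariance of the cascade keeps the law of $q_{12}$ equal to $\zeta$, so $q_{12}=q(U_{12})$ in any limit. Equation \eqref{Pr} applies with $\bar q=\tau Q+(1-\tau)q$. The average of the first product is then $\tau^{-1}$ times the left side of \eqref{mono}. Hence $\limsup B_N\le\cP(\zeta)$, and by continuity this holds for every $\zeta$. The same proof applies to independent, identically distributed bounded fields $h_i$, with $\E F(h_i)$ in place of $F(h)$.

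\medskip
{\it Lower bound.} We use the cavity scheme of \cite{ASS,Pa}. Both sides of \eqref{B} are continuous in $\alpha$, so we may take $\alpha=k/n$ and add $n$ spins and $k$ components of $\bz$ at a time. Then $\liminf B_N$ is at least the limit of the increment of $\E\log$ in \eqref{BN}, divided by $\beta n$, along a subsequence on which the overlaps converge and are synchronized. Let $Q_{jk}=q(U_{jk})$ in this limit. Then $P=r_q$ by \eqref{Pr}.

Write the enlarged vector as $(\sqrt{1-|\boldsymbol\epsilon|^2/NR}\;\bz,\ \boldsymbol\epsilon/\sqrt N)$. The $\epsilon_\mu$ are asymptotically independent Gaussians of variance $R/\alpha$, and for a lower bound we may restrict them to a bounded interval. The rescaling of $\bz$ adds $-\beta|\boldsymbol\epsilon|^2\,\bz\cdot\mathbf Y/2NR$ to the exponent. Gaussian integration by parts and \eqref{lam2} show that the mean of $\bz\cdot\mathbf Y/N$ tends to
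\begin{equation}
\beta\Big[(1+t_0)R-\int CP\Big]=\lambda R-\alpha/\beta .
\label{energy}
\end{equation}
Two integrations by parts and \eqref{three} show that its second moment tends to the square of this number. Each $\epsilon_\mu$ therefore has the weight $e^{-\beta\lambda\epsilon_\mu^2/2}$.

The increment is now a sum of cavity terms. These are continuous in the law of the overlap array and are evaluated by Parisi's equation \cite{Pa}. Per added spin they are as follows.
\begin{itemize}
\item A new spin feels a field of covariance $P+\Delta^2q$. It gives $F(h)+\beta[R+\Delta^2-v(1)]/2$.
\item The $\epsilon_\mu$ feel fields of covariance $t_0+q$. When their cutoff is removed, the terminal function increases to $x^2/2\lambda$ plus a constant. By the control representation, the solution increases to $x^2/2a(t)+\frac12\int_t^1a^{-1}$ plus that constant. They give $S-(\lambda R-\alpha/\beta)/2$.
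\item The variance of the field on the sphere grows by $nt_0$. This gives $\beta t_0(R-\int P)/2$.
\item The change in the normalization of $H_{SK}$ gives $-\beta\Delta^2(1-\int q^2)/4$.
\end{itemize}
By \eqref{energy} the sum is $\cP(\zeta)$, where $\zeta$ has quantile function $q$. This completes the proof of \eqref{B}.

\sub{3.3}{Saddle-point equations}

Let $\zeta$ be a minimizer. Define
\[
dX_t=v'\gamma\,\Phi_x(t,X_t)\,dt+\sqrt{v'}\,dw,\qquad X_0=h+sZ,\qquad\Gamma(t)=\E\Phi_x(t,X_t)^2 .
\]
It\^o's formula gives $\Gamma'=v'\E\Phi_{xx}^2$ and $(\E\Phi_{xx})'=-\gamma\Gamma'$. Since $\Phi_{xx}=\beta(1-\Phi_x^2)$ at $t=1$, it follows that $F''(h)=\beta(1-\int\Gamma d\zeta)$. Linearizing Eq.~\eqref{pde} and using these identities, we find the derivative of $\cP$ in the direction of any other measure,
\begin{equation}
\delta\cP=\frac12\int_0^1v'(\Gamma-t)\,\delta\gamma\,dt-\frac\beta2\int(\Gamma-t)\,\delta v\,d\zeta\ \ge0 .
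\label{var}
\end{equation}
Choose as the other measure the image of $\zeta$ under $t\mapsto t+\varepsilon\eta(t)$, with $\eta=\Gamma-t$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\int\eta(q)[\Delta^2\eta(q)+\delta r_q]\,du\le0$. The strict positivity of \eqref{hess} forces $\eta=0$ on the support of $\zeta$.

The second term of \eqref{var} thus vanishes, and the first says that $\int_t^1v'(\Gamma-t')\,dt'$ is minimal on the support. Since $0<\Gamma<1$, the support lies in $(0,1)$. We obtain
\begin{equation}
\Gamma(t)=t,\quad\Gamma'(t)\le1\quad(t\in\operatorname{supp}\zeta),\qquad F''(h)=\chi(0).
\label{opt}
\end{equation}
By convexity in $\gamma$, the same condition says that $\gamma$ minimizes the ordinary Parisi functional
\begin{equation}
F(h)-\frac12\int_0^1tv'\gamma\,dt\qquad\text{with $v$ held fixed.}
\label{ord}
\end{equation}

The function $B$ is convex in $(h,\sqrt R,g\sqrt R)$, by \eqref{BN}. At each point it is touched from above by the differentiable function $\cP(\zeta)$. It is therefore continuously differentiable. As the variation of $v$ does not contribute,
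\begin{equation}
\partial_hB=F'(h),\qquad\partial_RB=\frac\lambda2-\frac\alpha{2\beta R},\qquad\partial_gB=s .
\label{der}
\end{equation}

\sub{3.4}{Recursion relations}

Consider a layer whose input is pure, with overlap vector $\tilde\bm$ and parameters $(m,\rho)$. The input is independent of the patterns and the dilution of this layer.

We first remove the dilution. Put $\Xi_{ij}=\sum_\mu\xi_i^\mu\xi_j^\mu$. Given the patterns, the variables $J_{ij}-J_0\Xi_{ij}/N$ are independent and centred, with variance $\Delta^2\Xi_{ij}^2/\alpha N^2$. Replacing them by Gaussians changes the mean free energy per site by $O(N^{-1/2})$ \cite{CH}. By Gaussian interpolation, setting all the variances equal to $\Delta^2/N$ costs $O(\|M\|/N)+o(1)$, where $M_{ij}=\Xi_{ij}^2/p-1$ and $M_{ii}=0$. Around a cycle of four distinct sites the $\Xi_{ij}/\sqrt p$ converge, with all their moments, to independent standard Gaussians. Hence $\E\operatorname{tr}M^4=o(N^4)$ and the cost vanishes.

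These estimates, and the Efron--Stein bound on the fluctuations, also hold when $\bs$ is restricted to a set determined by the patterns and the input. So, to show that such a set has exponentially small weight, we may replace $-H$ by
\[
N\big[J_0|\bm|^2/2+J\tilde\bm\cdot\bm-\alpha J_0/2\big]+\Delta H_{SK}.
\]

Next we linearize the square with a Gaussian vector $(h,\bz)$, where $h$ is the component along pattern $1$. In the joint measure, given $\bs$,
\begin{equation}
(h,\bz)=J_0\bm+J\tilde\bm+\text{independent Gaussian noise of variance }J_0/\beta N .
\label{HS}
\end{equation}
The pattern matrix has norm $O(\sqrt N)$, so $(h,\bz)$ may be confined to a fixed ball. The vector $\bz$ feels the field $g=J\sqrt\rho/J_0$, in the direction $\be$ of the non-condensed part of $\tilde\bm$. If the patterns $\mu>1$ were Gaussian, Eq.~\eqref{B} would give the weight $e^{\beta N\cG+o(N)}$ to the values $h$ and $R=|\bz|^2$, with
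\begin{equation}
\cG(h,R)=B(h,R,g)-\frac{(h-Jm)^2+R+J^2\rho}{2J_0}+\frac\alpha{2\beta}\Big(1+\log\frac{\beta R}{\alpha J_0}\Big)-\frac{\alpha J_0}2 .
\label{G}
\end{equation}

For binary patterns we follow \cite{Ali} and separate the components with $|z_\mu|>\varepsilon$, which form a vector $\mathbf y$. There are $O(\varepsilon^{-2})$ of them, and hence polynomially many choices for their positions. The logarithm of each restricted partition function is convex and $O(\sqrt N)$-Lipschitz in the disorder. It concentrates exponentially \cite{Ta2}, so the choices may be treated one at a time.

Interpolate between binary and Gaussian entries for the remaining patterns. Approximate integration by parts \cite{CH} bounds the error per site by a constant times $\E\langle\sum_\mu|z_\mu|^3\rangle=O(\varepsilon)$, where the sum is over the small components. For an upper bound we then drop the restriction on these components, whose squared norm we call $R$. This leaves the model of Sec.~3.2 with fields $h_i=h\xi_i^1+\sum_\mu y_\mu\xi_i^\mu$.

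By \eqref{conc}, $F(\sqrt x)$ is concave. Thus $\E F(h_i)\le F(\bar h)$, with $\bar h=(h^2+|\mathbf y|^2)^{1/2}$. The input is pure, so it exerts no field on $\mathbf y$ in the limit. The exponent is therefore at most
\begin{equation}
\cG(\bar h,R)-Jm(\bar h-h)/J_0+O(\varepsilon).
\label{pure}
\end{equation}
Conversely, for Gaussian patterns the averaged law of $\bz$ is invariant under the rotations that fix $\be$, and $\max_\mu|e_\mu|\to0$. The restriction $\max_\mu|z_\mu|\le\varepsilon$ then costs nothing, which gives the matching lower bound.

The free energy per site is thus $f=-\max\cG$. By \eqref{pure}, all but an exponentially small part of the weight lies where $\mathbf y$ is near zero and $(h,R)$ is near a maximizer of $\cG$. Chernoff's bound with a slightly changed $g$ shows that $\be\cdot\bz$ is near $\partial_gB=s$ there.

A maximizer has $h>0$, because $B$ is even in $h$ and $m>0$. By \eqref{der}, it satisfies $\lambda=1/J_0$ and $h=J_0F'(h)+Jm$. By \eqref{HS} the state of the layer is pure, with $m'=F'(h)$ and
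\[
J_0^2\rho'+\alpha J_0/\beta=R-2J\sqrt\rho\,s+J^2\rho .
\]
We eliminate $R$ with \eqref{lam} and write $\chi=\chi(0)$. This gives
\begin{gather}
h=J_0m'+Jm,\qquad s=\frac{J\sqrt\rho}{1-J_0\chi},\qquad v'(t)=\Delta^2+\frac{\alpha J_0^2}{[1-J_0\chi(t)]^2},\label{rec1}\\
m'=F'(h),\qquad\rho'=\chi^2s^2+\alpha I,\qquad I=\int_0^1\frac{dt}{[1-J_0\chi(t)]^2}.\label{rec2}
\end{gather}

Induction on the layers yields our first result. {\it Let $\alpha,T>0$, $0<c\le1$ and $|\omega|<1$, and fix $L$. Every limit in distribution of the chain consists of pure states. Consecutive layers are related by Eqs.~\eqref{rec1} and \eqref{rec2}, evaluated at a maximizer of \eqref{G} and a minimizer of $\cP$.}

If $\zeta$ is forced to be a single atom at $q$, then $\chi=\beta(1-q)$. With $\alpha\tilde r=r(q)$ we recover the RS recursion, Eqs.~(18)--(21) of \cite{MT}, and for $c=1$ that of \cite{CV}.

\section{Phase transitions}

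The capacity in \cite{MT} refers to retrieval states that may be only metastable. To include them, we call $(m,\rho)\to(m',\rho')$ a {\it step} if it comes from any stationary point of $\cG$ with $h>0$. Equations \eqref{opt}, \eqref{ord}, \eqref{rec1} and \eqref{rec2} hold for every step. An {\it orbit} is a sequence of steps that starts at $(m^{(1)},\alpha)$.

We define $\alpha_c$ as the supremum of the loads for which some orbit has $m^{(l)}\not\to0$. The upper and lower bounds below hold for all orbits. They therefore apply equally if only equilibrium steps are allowed.

\sub{4.1}{Saturation transition at arbitrary connectivity}

Put $\kappa=m'/h$. The concavity of $F'$ gives $0<\chi\le\kappa<1/J_0$, and the recursion becomes
\begin{equation}
m'=\Lambda(\kappa)\,m,\qquad\rho'=\Lambda(\chi)^2\rho+\alpha I,\qquad\Lambda(x)=\frac{Jx}{1-J_0x}.
\label{gain}
\end{equation}
The signal is governed by the slope of a chord of $F'$, and the crosstalk by the slope of its tangent. Note that $\Lambda(1)=1$ and that $\rho\ge\alpha$ along an orbit.

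Let $q_0$ be the smallest point of the support of $\zeta$. Put $D=v'(0)\ge\alpha J_0^2/c$ and $v_0=v(q_0)=s^2+Dq_0$. Since $\gamma=0$ below $q_0$, the variable $X=X_{q_0}$ is Gaussian with mean $h$ and variance $v_0$. The odd function $\phi=\Phi_x(q_0,\cdot)$ satisfies
\begin{equation}
\E\phi(X)=m',\qquad\E\phi'(X)=\chi,\qquad\E\phi(X)^2=q_0 .
\label{bottom}
\end{equation}

As in Nishimori's gauge argument \cite{Ni}, oddness implies $m'=\E[\phi(X)\tanh(hX/v_0)]$. With $x=h^2/v_0$, Jensen's inequality gives
\[
\E\tanh^2(hX/v_0)=1-e^{-x/2}\,\E\operatorname{sech}(\sqrt xZ)\le1-e^{-x}\le\frac x{1+x/2}.
\]
The Cauchy--Schwarz inequality and $q_0\le1$ now yield
\begin{equation}
\kappa^2\le\frac1{D+s^2+h^2/2}.
\label{kappa}
\end{equation}
Since $s^2\ge J^2\alpha$, the overlap decays geometrically when $\alpha(J_0^2/c+J^2)>1$. Hence, {\it for every $c$, $\omega$ and $T$,}
\begin{equation}
\alpha_c\le\frac c{J_0^2+cJ^2}.
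\label{upper}
\end{equation}

Consider next a fixed point with $m>0$, where $\kappa=1$ and $h=m$. The function $F''$ is a Gaussian convolution of an even nonnegative function, so $\chi\ge e^{-h^2/2s^2}F''(0)\ge e^{-h^2/2s^2}$. Also $\chi s=\E[Z\Phi_x(0,h+sZ)]\le1$, so that $\rho\ge(1+\alpha)\chi^2s^2$. Inserting this in $s=J_0\chi s+J\sqrt\rho$ gives $1/\chi\ge J_0+J\sqrt{1+\alpha}$. Therefore
\begin{equation}
m^2\ge2J^2\alpha\log\big(J_0+J\sqrt{1+\alpha}\big).
\end{equation}
{\it At no connectivity can a stationary retrieval overlap vanish continuously at a positive load.}

\sub{4.2}{Replica-symmetry breaking near saturation}

We turn to small $c$, where $\alpha$ is small and $\Delta$ is of order one. We begin with a compactness property.

Take a sequence of steps with $\alpha\to0$, along which $\Delta$, $T$, $h$ and $s$ converge and $1-J_0\chi$ stays away from zero. Then $v'=\Delta^2+O(\alpha)$ and $\gamma(t)\le\chi/(1-t)$, so $\gamma$ converges almost everywhere along a subsequence. By \eqref{control}, $\Phi(t,x)-\Phi(t,0)$ for $t<1$, and the value of \eqref{ord}, converge to those of the limiting data.

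If $T\to0$, part of $\int\gamma$ may escape to $t=1$, but the conclusion stands. Indeed, \eqref{control} shows that
\[
0\le\Phi(t,x)-|x|-\frac12\int_t^1\gamma v'\le T\log2+\sqrt{v(1)-v(t)},
\]
so the escaping mass only adds a constant to $\Phi$, which cancels in \eqref{ord}. If $\lim\Delta>0$, parabolic regularity makes all the $x$-derivatives bounded and locally uniformly convergent for $t\le1/2$.

Suppose also that $h,s\to0$ and $\lim\Delta>0$. The limit of $\gamma$ then minimizes the Parisi functional of the zero-field SK model with coupling $\Delta$. This minimizer is unique, also at $T=0$ \cite{AC1,AC3}. For $0\le T<\Delta$ its support is a nondegenerate interval starting at the origin, by theorems of Lopatto ($T>0$) \cite{Lo} and Chen ($T=0$) \cite{Ch}. On that interval $\Gamma(t)=t$, and hence $\Gamma'(0)=1$. For $T\ge\Delta$ the minimizer is an atom at the origin. In either case
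\begin{equation}
\Phi_{xx}(0,0)=1/\max(\Delta,T).
\label{susc}
\end{equation}

Fix $T_*\in[0,1)$. Let $\gamma_*$ and $\Phi_*$ belong to the zero-field SK model with $\Delta=1$ at this temperature, and define
\begin{equation}
b=-\partial_x^4\Phi_*(0,0)>0,\qquad I_*=\int_0^1\Big[J+J_0\int_0^t\gamma_*\Big]^{-2}dt .
\label{bI}
\end{equation}
For the rest of this subsection consider any sequence of steps with
\begin{equation}
\Delta\to1,\qquad T\to T_*,\qquad W:=m^2+\rho\to0,\qquad\alpha\le\rho .
\label{regime}
\end{equation}
By \eqref{kappa}, $\chi\le\kappa\le1/\Delta$. Thus $h,s\to0$ and the compactness property applies. It gives $\gamma\to\gamma_*$, $q_0\to0$, $\chi\to1$, $\kappa\to1$ and $I\to I_*$. Writing $\simeq$ when a ratio tends to one, we have $h\simeq m'\simeq m$ and $s^2\simeq\rho$. Moreover
\begin{equation}
\kappa-\chi=-\frac1h\int_0^hxF'''(x)\,dx\simeq\frac b3\,m^2 .
\label{diff}
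\end{equation}

We next show that the support of $\zeta$ has no gap near the origin, by an argument of the type used in \cite{AC2}. Suppose there were gaps $(t_1,t_2)$ between points of the support, with $t_2\to0$. On a gap $\gamma$ is constant, and It\^o's formula gives
\[
\frac{d^3\Gamma}{dv^3}=\E\big[\Phi_{xxxx}^2-12\gamma\Phi_{xx}\Phi_{xxx}^2+6\gamma^2\Phi_{xx}^4\big]\ge b^2-o(1),
\]
because $X_t\to0$ and $\Phi_{xxx}(t,0)=0$. By \eqref{rec1}, $d^3t/dv^3=O(\alpha)$ there. Hence $d(\Gamma-t)/dv$ is strictly convex in $v$.

By Sec.~3.3, $\Gamma-t$ vanishes at both ends of the gap and its integral with respect to $v$ is zero. It therefore has an interior zero, and its derivative has two. Strict convexity makes the derivative positive at $t_1$, in contradiction with \eqref{opt}.

Since $\gamma_*$ is strictly increasing near the origin, the support of $\zeta$ eventually contains an interval starting at $q_0$. Replica symmetry is thus broken continuously, and $\Gamma'(q_0)=1$, that is,
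\begin{equation}
D\,\E\phi'(X)^2=1 .
\label{marg}
\end{equation}

Expand $\phi(X)$ in normalized Hermite polynomials, with coefficients $\phi_k=v_0^{k/2}\E\phi^{(k)}(X)/\sqrt{k!}$. Equations \eqref{bottom} and \eqref{marg} give $\phi_0=m'$, $\phi_1^2=v_0\chi^2$, $\sum\phi_k^2=q_0$ and $D\sum k\phi_k^2=v_0$. Using $v_0=s^2+Dq_0$, we find
\[
D\sum_{k\ge2}(k-1)\phi_k^2=s^2+Dm'^2\simeq W,\qquad D\sum_{k\ge2}k\phi_k^2=v_0(1-D\chi^2).
\]
Here $\phi_2^2=O(v_0^2h^2)=o(W)$, $\phi_3^2\simeq b^2v_0^3/6$ and $\sum_{k\ge4}k\phi_k^2=O(v_0^4)$. The term $k=3$ dominates both sums, so $v_0^3\simeq3W/b^2$ and $1-D\chi^2\simeq3W/2v_0$. Since $D\chi^2-\Delta^2\kappa^2=O(W)$, we obtain
\begin{equation}
1-\Delta^2\kappa^2\simeq\psi(W):=\tfrac12(3bW)^{2/3}.
\label{psi}
\end{equation}
For $b=2$ and negligible crosstalk this is the Parisi--Toulouse law for the SK model in a weak field, $m'/h=1-(3/4)^{2/3}h^{4/3}$ \cite{PT}.

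Finally, Eqs.~\eqref{gain} and \eqref{diff} give the evolution of the noise-to-signal ratio $\theta=\rho/m^2$,
\begin{equation}
\theta'=\Big[1-\frac{2b}{3J}m^2(1+o(1))\Big]\theta+\frac{2b}{3J}\frac{m_c^4}{m^2}(1+o(1)),\qquad m_c^4:=\frac{3JI_*\alpha}{2b}.
\label{theta}
\end{equation}
Equations \eqref{psi} and \eqref{theta} hold along every sequence \eqref{regime}, so their error terms are uniform.

\sub{4.3}{Saturation transition in a strongly diluted chain}

At a fixed point in the regime \eqref{regime}, Eqs.~\eqref{psi} and \eqref{theta} read $1-\Delta^2\simeq\psi(m^2+\rho)$ and $m^2\rho\simeq m_c^4$. Given the product, the sum $m^2+\rho$ is smallest at $m^2=\rho=m_c^2$. We now prove that $1-\Delta^2=\psi(2m_c^2)$ is the threshold for all orbits. We fix $0<\varepsilon<1$ and argue along arbitrary sequences with $c\to0$ and $T\to T_*$.

\medskip
{\it Loss of the pattern.} If $\Delta\ge1$, the overlap decays by Sec.~4.1. Suppose then that $0<1-\Delta^2\le(1-\varepsilon)\psi(2m_c^2)$. By \eqref{gain},
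\[
W'\le\Lambda(\kappa)^2W+O(\alpha).
\]
For $W\ge2(1-\varepsilon)m_c^2$ we have $1-\kappa\ge{\rm const}\cdot\min(1,W^{2/3})$. This follows from \eqref{psi} when $W\to0$, and from \eqref{kappa} when $W$ stays away from zero. In this range $\alpha=O(m_c^4)$ is negligible compared with $W\min(1,W^{2/3})$, so $W$ decreases at each step by an amount bounded away from zero.

Below this range, $W'\le(1+o(1))W+O(\alpha)$. Every orbit thus ends up in the region $W\le2(1-\varepsilon/2)m_c^2$ and stays there. In that region
\[
m^2\rho\le W^2/4\le(1-\varepsilon/2)^2m_c^4 ,
\]
and \eqref{theta} gives $\theta'/\theta\ge1+{\rm const}\cdot m_c^2$. Hence $\theta$ diverges while $\rho$ stays bounded, and $m^{(l)}\to0$.

\medskip
{\it Retrieval.} Suppose that $1-\Delta^2\ge(1+\varepsilon)\psi(2m_c^2)$, and pass to a subsequence with $\Delta\to\Delta_*\le1$. We show that the region
\begin{equation}
\theta\le1,\qquad m\ge m_-
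\label{region}
\end{equation}
is eventually invariant, for a suitable $m_-$ with $m_c\le m_-\le m^{(1)}$. It contains the initial point, since $\alpha\to0$.

First, $\kappa$ is bounded away from zero when $\theta\le1$. Indeed, if $\kappa\le1$, then $s$, $v'$ and $\int\gamma$ are bounded, and \eqref{control} gives $F(0)\le C_0$ for a constant $C_0\ge1$. Since $F(x)\ge|x|$, convexity gives $F'(2C_0)\ge1/2$. The concavity of $F'$ and $h\le1$ then give $\kappa\ge1/4C_0$. Thus $m'\ge\Lambda_0m$ for a constant $0<\Lambda_0<1$.

Second, consider steps with $\theta\le1$ and with $m$ bounded away from zero. Then $1-J_0\chi\ge1-J_0\kappa\ge Jm$, so $I$ is bounded and the compactness property applies. Any limit of $F'$ is either strictly concave on $x>0$ or equal to the sign function. In neither case is it linear on $[0,h]$, so $\chi/\kappa$ stays away from one. Therefore $\theta'\le(\chi/\kappa)^2+O(\alpha)<1$.

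If $\Delta_*<1$, there is a constant $m_0>0$ such that eventually $\kappa>1$ whenever $\theta\le1$ and $m\le m_0$. Otherwise there would be steps with $\kappa\le1$ and $h,s\to0$. For these, \eqref{susc} and the concavity of $F'$ give $\liminf\kappa\ge1/\max(\Delta_*,T_*)>1$, a contradiction. (For $\Delta_*=0$ the limit of $F'$ is $\tanh(x/T_*)$ or the sign function, with the same conclusion.) The region \eqref{region} is then invariant with $m_-=\min(m^{(1)},\Lambda_0m_0)$.

If $\Delta_*=1$, take $m_-=(1+\varepsilon)^{1/3}m_c$. Only steps with $m\to0$ remain to be checked, and they satisfy \eqref{regime}. Equation \eqref{theta} and $m\ge m_-$ give $\theta'<1$. If $m\ge(1+\varepsilon)^{1/3}m_-$, then $m'\simeq m$ gives $m'\ge m_-$. Otherwise $W\le2m^2$ implies $\psi(W)\le(1+\varepsilon)^{8/9}\psi(2m_c^2)$. Then $\kappa>1$ by \eqref{psi}, and $m'>m$. The region is again invariant.

\medskip
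When $\Delta\to1$ we have $\alpha\simeq c/J_0^2$, and so $\psi(2m_c^2)\simeq Ac^{1/3}$ with
\begin{equation}
A=\frac32\Big(\frac{2bJI_*}{J_0^2}\Big)^{1/3}.
\label{A}
\end{equation}
We have proved our main result. {\it Fix $|\omega|<1$, $T_*\in[0,1)$, $m^{(1)}\in(0,1]$ and $0<\varepsilon<1$. There is $\delta>0$ such that, for $c<\delta$ and all $T>0$ with $|T-T_*|<\delta$, every orbit satisfies}
\begin{equation}
\begin{aligned}
&\inf_lm^{(l)}\ge m_c&&\text{if}\quad\alpha\le\frac c{J_0^2}\big[1-(1+\varepsilon)Ac^{1/3}\big],\\
&\lim_{l\to\infty}m^{(l)}=0&&\text{if}\quad\alpha\ge\frac c{J_0^2}\big[1-(1-\varepsilon)Ac^{1/3}\big].
\end{aligned}
\end{equation}
This implies Eq.~\eqref{main}. For $T_*=0$ the statement is uniform in small $T$, so the limit $T\to0$ may be taken at fixed $c$, as in \cite{MT}. Fixed points at the threshold have $m\simeq m_c\simeq(3JI_*c/2bJ_0^2)^{1/4}$.

For comparison, the RS fixed point of \cite{MT} at $T=0$ obeys $m=\erf\big(m/\sqrt{2(\alpha\tilde r+\Delta^2)}\big)$ with $\tilde r\ge0$. Retrieval then requires $\Delta^2<2/\pi$, whereas the true threshold tends to $\Delta^2=1$. Thus $\alpha_c/c$ tends to $4/(1+\omega)^2$ and not to $8/\pi(1+\omega)^2$. The ratio $\pi/2$ does not depend on $\omega$: in this limit, feed-forward input does not reduce the relative error of the RS capacity.

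\sub{4.4}{Weak recurrent interactions}

We finally fix any $c\in(0,1]$ and let $J_0\to0$, with $T\le J_0^2$. Put $n(x)=\sqrt{2/\pi}\,e^{-x^2}$. The capacity of the layered network is \cite{DKM}
\[
\alpha_0=\max_{x>0}\Big[\frac{\erf^2x}{2x^2}-n(x)^2\Big]\approx0.269 .
\]
Let $\bar x$ be a maximizer. Put $\bar m=\erf\bar x$, $\bar n=n(\bar x)$, $\bar s=\bar m/\sqrt2\bar x$ and $\bar\chi=\bar n/\bar s$, so that $\alpha_0=\bar s^2-\bar n^2$.

With $y=2\bar x^2$, stationarity reads $\bar\chi^{-1}(\bar\chi^{-1}-1)=y$, where $\bar\chi^{-1}=\sum_{k\ge0}y^k/(2k+1)!!$. For $y\le1$ the left side is at most $3y/4$. Hence $y>1$, and
\begin{equation}
1-\bar\chi-\bar\chi^2=(y-1)\bar\chi^2>0 .
\label{pos}
\end{equation}

Take $\alpha$ near $\alpha_0$ and consider a step from the region
\begin{equation}
m\ge\bar m,\qquad J\sqrt\alpha\le J\sqrt\rho\le\bar s-J_0\bar n-J_0^{3/2}.
\label{region2}
\end{equation}
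Here $\chi\le1/s$ is bounded and $v'=O(J_0^2)$. By \eqref{control}, $\Phi(0,x)=\E|x+\sqrt{v(1)-v(0)}\,Z|+O(J_0^2)$ uniformly in $x$. Convolution with $sZ$ carries this estimate over to the derivatives of $F$. With $x=h/\sqrt2s$ we get $m'=\erf x+O(J_0^2)$ and $\chi s=n(x)+O(J_0^2)$. Equation \eqref{rec1} becomes
\[
\sqrt2\,xJ\sqrt\rho-J_0\big[\erf x-\sqrt2\,x\,n(x)\big]=Jm+O(J_0^2).
\]
The left side increases with $x$, with slope of order one. At $\bar x$ it is at most $J\bar m-\sqrt2\bar xJ_0^{3/2}$. Thus $x\ge\bar x+{\rm const}\cdot J_0^{3/2}$, which gives $m'\ge\bar m$ and $\chi s\le\bar n$.

Because $y>1$, the function $xn(x)$ decreases for $x\ge\bar x$. Together with $h\ge\bar m$ this gives $\chi\le\bar\chi+O(J_0^2)$. Since $I\le(1-J_0\chi)^{-2}$,
\[
\rho'\le\bar n^2+\alpha(1+2J_0\bar\chi)+O(J_0^2).
\]
The upper limit for $\rho$ in \eqref{region2} is $\bar s^2+2J_0\alpha_0/(1+\bar\chi)-O(J_0^{3/2})$. The region is invariant whenever the bound on $\rho'$ does not exceed this limit, and it contains $(1,\alpha)$. Therefore, {\it for every fixed $c>0$ and $T\le J_0^2$,}
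\begin{equation}
\alpha_c\ge\alpha_0\Big[1+2J_0\,\frac{1-\bar\chi-\bar\chi^2}{1+\bar\chi}\Big]-O(J_0^{3/2}).
\end{equation}
By \eqref{pos}, the right side exceeds $\alpha_0$ for small $J_0$. The advantage of the dual architecture, found within the RS theory in \cite{CV}, therefore survives both RSB and any finite dilution.

\section{Conclusions}

We have determined the stationary states of a chain of diluted recurrent layers without the assumption of replica symmetry. A pure input produces a pure output, and each layer passes on only two numbers, the overlap and the crosstalk. Both respond through a Parisi measure that is fixed within the layer.

Under strong dilution the capacity is larger than the RS value of \cite{MT} by a factor approaching $\pi/2$. The exponent $1/3$ in Eq.~\eqref{main} comes from two effects. The crosstalk accumulates along the chain until $m^2\rho$ is of order $c$, and the marginally stable layers respond to the total input with the singular power $(m^2+\rho)^{2/3}$.

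The results concern layers in Boltzmann equilibrium. They do not bound the time needed to reach it, and they do not describe the non-equilibrium state produced by updating all layers together at $T>0$. We have not evaluated the SK constants \eqref{bI} numerically or estimated how small $c$ must be for Eq.~\eqref{main} to be accurate. A numerical solution of Eqs.~\eqref{rec1} and \eqref{rec2} would give the phase diagram at intermediate connectivities.

\end{document}
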